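\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\A}{\mathcal A}

\begin{document}

\title[Hyperbolicity in derivative aspect]{Hyperbolicity in derivative aspect for Epstein zeta functions and other Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1995 Bombieri and Hejhal proved, assuming the Generalized Riemann Hypothesis and a spacing hypothesis, that almost all zeros of suitable linear combinations of $L$-functions lie on the critical line. We prove the derivative aspect analogue unconditionally. For every polynomial in $\mathrm{GL}_1$ and $\mathrm{GL}_2$ $L$-functions that has a functional equation, all but a proportion $O(e^{-ck})$ of the zeros of the $k$th derivative of the completed function are simple and on the line. This covers Epstein zeta functions of integral binary forms, the Davenport--Heilbronn function, and functions of arbitrarily large degree. We deduce results on Jensen polynomials of fixed shift and large degree.
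\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

P\'olya's criterion \cite{Polya} expresses the Riemann Hypothesis (RH) in terms of Taylor coefficients. If a completed zeta function has the real expansion
\begin{equation}\label{Taylor}
\La(\half+z)=h(z^2),\qquad h(X)=\sum_{n\ge0}\frac{\gamma(n)}{n!}X^n,
\end{equation}
then its \emph{Jensen polynomials} are $J^{d,n}(X)=\sum_{j=0}^d\binom dj\gamma(n+j)X^j$. For Riemann's function $\La=\xi$, RH holds exactly when they are all \emph{hyperbolic}, meaning that they have only real zeros. Griffin, Ono, Rolen, and Zagier \cite{GORZ} proved hyperbolicity for fixed $d$ and large $n$. Quantitative ranges appear in \cite{GORTTW,Holland,KimLee}.

As Farmer \cite{Farmer} has stressed, taking $n\to\infty$ first discards most information about the zeros. Here we take the limits in the other order. As $d\to\infty$ we have
\begin{equation}\label{JLimit}
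J^{d,n}(X/d)\longrightarrow h^{(n)}(X)
\end{equation}
locally uniformly, so the problem is to follow the zeros of a fixed derivative to unbounded height. Conrey \cite{Conrey} proved that a proportion $1-O(k^{-2})$ of the zeros of $\xi^{(k)}$ are on the critical line, and Rezvyakova \cite{Rez1} obtained $1-\frac35k^{-2}$. For $k=0$ and $k=1$, proportions above $2/3$ and $0.85$ are proved in \cite{AF}.

Much less is known without an Euler product. RH can then be false \cite{DH}, yet Montgomery conjectured that almost all zeros of a suitable linear combination of $L$-functions are on the line. Bombieri and Hejhal \cite{BH} deduced this from the Generalized Riemann Hypothesis and a hypothesis on small gaps between zeros. Unconditionally, Selberg obtained a positive proportion for combinations of Dirichlet $L$-functions (see \cite{Lam}), as did Rezvyakova \cite{Rez2} for Epstein zeta functions. Lamzouri \cite{Lam} recently obtained $31\%$ for combinations of two Dirichlet $L$-functions.

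We prove the derivative aspect form of this conjecture. Throughout, $\La_k(s)$ denotes either $\La^{(k)}(s)$ or, when \eqref{Taylor} holds, $(2s-1)^kh^{(k)}((s-\frac12)^2)$. Our results hold for both choices. Let $N_k(T)$ count the zeros of $\La_k$ with $0<\Im s\le T$, with multiplicity. Let $N_k^*(T)$ count those which are simple and have $\Re s=\frac12$.

\begin{theorem}\label{Epstein}
Let $Q$ be a positive definite integral binary quadratic form of discriminant $-\Delta$, and let
$$\La(s)=s(1-s)\Bigl(\frac{\sqrt\Delta}{2\pi}\Bigr)^s\Gamma(s)\sum_{(u,v)\ne(0,0)}Q(u,v)^{-s}.$$
There are constants $C,c>0$, depending on $Q$, such that for every $k\ge1$
\begin{equation}\label{Main}
\liminf_{T\to\infty}\frac{N_k^*(T)}{N_k(T)}\ge1-Ce^{-ck}.
\end{equation}
\end{theorem}

This is a case of a theorem about a whole ring of Dirichlet series. Let $\A$ consist of $\zeta(s)$, the primitive Dirichlet $L$-functions, and the $L$-functions of holomorphic and Maass cuspidal newforms, all normalized to have critical line $\Re s=\frac12$. Consider a non-zero function
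\begin{equation}\label{F}
F(s)=\sum_{j=1}^mP_j(s)E_j(s),
\end{equation}
where the $P_j$ are non-zero Dirichlet polynomials and the $E_j$ are distinct finite products of members of $\A$. We call $F$ \emph{admissible of degree $D$} if there is a factor
$$G(s)=U(s)B^s\prod_i\Gamma(\mu_is+\nu_i),\qquad D=2\sum_i\mu_i>0,$$
with $U$ a non-zero polynomial, $B,\mu_i>0$ and $\nu_i\in\mathbb C$, such that $\La=GF$ is entire and $\La(s)=\overline{\La(1-\bar s)}$.

\begin{theorem}\label{Ring}
For every admissible $F$, inequality \eqref{Main} holds with constants $C,c>0$ depending only on $F$.
\end{theorem}

We know of no earlier unconditional proof that the proportion tends to $1$ when $m\ge2$. For Jensen polynomials we obtain the following.

\begin{corollary*}
Suppose that $F$ is admissible and \eqref{Taylor} holds. Fix $n\ge1$. If $R$ is large, and $d$ is large in terms of $R$, then at least $(1-2Ce^{-cn})R$ of the $R$ zeros of $J^{d,n}$ nearest the origin are simple and real.
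\end{corollary*}

The exceptional zeros cannot be removed. In contrast with the corollary, full hyperbolicity at even one shift detects the Euler product.

\begin{theorem}\label{Converse}
Suppose that $F$ is admissible, that $m\ge2$, and that no $E_j$ involves a Maass form. Then for every $k$ and all large $T$, the function $\La_k$ has $\gg T$ zeros with $\Re s>1$ and $0<\Im s\le T$. If \eqref{Taylor} holds, then for each $n$ only finitely many $J^{d,n}$ are hyperbolic.
\end{theorem}

Theorem~\ref{Ring} rests on a general statement which models a high derivative by a cosine.

\begin{theorem}\label{General}
Let $k\ge1$ and $0<\eta\le1$. Suppose that $f$ is holomorphic on $|w|\le k$ and real on the imaginary axis, and that for $w=ke^{i\theta}$ we have
\begin{align}
f(w)\ne0\quad\text{and}\quad\Bigl|\frac{f'}f(w)-1\Bigr|&\le\frac\eta{\sqrt k}&&(|\theta|\le\pi/3),\label{H1}\\
|f(w)|&\le e^{-k/4}|f(k)|&&(\pi/3\le|\theta|\le\pi/2).\label{H2}
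\end{align}
Then, with an absolute implied constant,
$$i^kf^{(k)}(0)=2e^{-k}|f(k)|\Bigl(\cos\bigl(\arg f(k)+\tfrac{k\pi}2\bigr)+O\bigl(\eta+\sqrt k\,e^{-k/4}\bigr)\Bigr).$$
\end{theorem}

Cosine limits for high derivatives were proposed by Berry \cite{Berry} and by Farmer and Rhoades \cite{FR}. They were established for $L$-functions near the central point in \cite{Ki,GH}. We apply Theorem~\ref{General} at most heights $T$, where it says that $k$ differentiations act like a shift to the right by $2k/(D\log T)$. The heat flow has a comparable effect (see \cite{Dobner}). On the shifted line we control each Euler product by Selberg's method \cite{Selberg}. We then use the idea of Bombieri and Hejhal that one term of \eqref{F} usually dominates. The cosine supplies the regularly spaced sign changes for which they needed their hypotheses.

\begin{remark}
These results fall well short of RH, and they do not settle Montgomery's conjecture, which is the case $k=0$. We have not computed $C$ and $c$, so \eqref{Main} is informative only for large $k$. We cannot admit cuspidal $L$-functions of degree $3$ or more, because the density estimate \eqref{Density} below is unknown for them.
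\end{remark}

Theorem~\ref{General} is proved in Section~\ref{S2}. In Section~\ref{S3} we count the zeros of $\La_k$ and prove Theorem~\ref{Converse}. Section~\ref{S4} describes a single $L$-function near the critical line, outside an exponentially small set of heights. Section~\ref{S5} contains the proofs of Theorems~\ref{Epstein} and~\ref{Ring}, and Section~\ref{S6} gives examples.

\section{Proof of Theorem~\ref{General}}\label{S2}

Cauchy's formula gives
$$f^{(k)}(0)=\frac{k!}{2\pi k^k}\int_{-\pi}^{\pi}f(ke^{i\theta})e^{-ik\theta}\,d\theta.$$
Let $I$ be the contribution of $|\theta|\le\pi/2$. Since $f(-\bar w)=\overline{f(w)}$, the other half of the circle contributes $(-1)^k\bar I$. Hence $i^kf^{(k)}(0)=2\Re(i^kI)$.

We compare $f(w)/f(k)$ with $e^{w-k}$, whose $k$th derivative at $0$ is $e^{-k}$. For $|\theta|\le\pi/3$, integrating \eqref{H1} along the arc shows that their quotient has a logarithm of modulus at most $\eta\sqrt k|\theta|$. As $1-\cos\theta\ge\theta^2/3$ there, we get
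$$\Bigl|\frac{f(w)}{f(k)}-e^{w-k}\Bigr|\le\eta\sqrt k\,|\theta|\exp\bigl(\sqrt k|\theta|-k\theta^2/3\bigr).$$
The integral of the right side is $O(\eta/\sqrt k)$. On the rest of the half circle we use \eqref{H2}, and on the rest of the full circle we have $|e^{w-k}|\le e^{-k/2}$. Since $k!/k^k\ll\sqrt k\,e^{-k}$, it follows that
$$I=e^{-k}f(k)\bigl(1+O(\eta+\sqrt k\,e^{-k/4})\bigr),$$
which proves the theorem. \qed

\section{Proof of Theorem~\ref{Converse}}\label{S3}

Here $k$ is fixed and implied constants may depend on it. For either choice of $\La_k$ we have $\overline{\La_k(1-\bar s)}=(-1)^k\La_k(s)$. Moreover, $\La_k-\La^{(k)}$ is a linear combination of the functions $(s-\frac12)^{j-k}\La^{(j)}(s)$ with $j<k$. Stirling's formula gives
$$g(s):=\frac{G'}G(s)=\frac D2\log s+O(1),\qquad \frac{G^{(j)}}G(s)=g(s)^j\bigl(1+O(|s|^{-1})\bigr)$$
for large $|s|$ with $\sigma=\Re s$ bounded below. Let $a_0n_0^{-s}$ be the first non-zero term of the Dirichlet series $F$. By Leibniz's rule, for large $|s|$ in any fixed half-plane $\sigma\ge\sigma_1>1$,
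\begin{equation}\label{Right}
\frac{\La_k(s)}{G(s)g(s)^k}=F(s)+O\Bigl(\frac{n_0^{-\sigma}}{\log|s|}\Bigr).
\end{equation}

If $\sigma_0$ is large and $\sigma\ge\sigma_0$, the right side equals $a_0n_0^{-s}(1+\vartheta)$ with $|\vartheta|\le\frac12$. Thus all zeros of $\La_k$ lie in $1-\sigma_0<\sigma<\sigma_0$. The left side of \eqref{Right} has polynomial growth in vertical strips. By Jensen's formula, as in \cite[\S9.4]{Titch}, its argument therefore varies by $O(\log T)$ from $\sigma_0+iT$ to $\frac12+iT$. The argument principle now gives
\begin{equation}\label{Count}
N_k(T)=\frac D{2\pi}T\log T+O(T).
\end{equation}
This holds for every admissible $F$.

Now assume the hypotheses of Theorem~\ref{Converse}. We use a theorem of Booker and Thorne \cite{BT}. Take distinct unitary cuspidal $L$-functions over $\mathbb Q$ satisfying the Ramanujan conjecture at all finite places. Their theorem says that a polynomial in them, with Dirichlet polynomial coefficients, has a zero with $\sigma>1$ unless it is a monomial. By the bounds of Deligne and Deligne--Serre, it applies to $F$.

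Choose a closed disc in $\sigma>1$, centered at a zero of $F$, with $|F|\ge\e>0$ on its boundary. By almost periodicity, every sufficiently long interval contains a $\tau$ such that $|F(s+i\tau)-F(s)|<\e/2$ on the disc. For large such $\tau$, \eqref{Right} and Rouch\'e's theorem give a zero of $\La_k$ in the translated disc. This proves the first assertion.

In particular, if \eqref{Taylor} holds then $h^{(n)}$ has non-real zeros. The second assertion follows from \eqref{JLimit} and Hurwitz's theorem. \qed

\section{Asymptotics for $L(s)$ near the critical line}\label{S4}

For $L\in\A$ write
$$L(s)=\prod_p(1-\alpha_pp^{-s})^{-1}(1-\beta_pp^{-s})^{-1},\qquad \log L(s)=\sum_{n\ge2}\lambda_L(n)n^{-s},$$
with $\beta_p=0$ in degree one. Write the non-trivial zeros as $\rho=\frac12+b_\rho+it_\rho$. We use three known facts.

First, $|\alpha_p\beta_p|\le1$, and $|\alpha_p|,|\beta_p|\le p^{7/64}$ by \cite{KS}.

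Second, Rankin--Selberg theory gives
\begin{gather}
\sum_p\frac{|\lambda_L(p)|^2\log p}{p^{1+u}}\ll\frac1u\qquad(0<u\le1),\label{RS}\\
\sum_{p\le X}\frac{\lambda_{L_1}(p)\overline{\lambda_{L_2}(p)}}p=\mathbf 1_{L_1=L_2}\log\log X+O(1)\qquad(L_1,L_2\in\A).\label{Orth}
\end{gather}
The bound \eqref{RS} comes from the simple pole of $L(s,\pi\times\tilde\pi)$ and the positivity of the coefficients of its logarithm. For \eqref{Orth} see \cite{AS,Jiang}.

Third, there is a constant $0<c_0\le1$ such that, uniformly for $b\ge0$,
\begin{equation}\label{Density}
\#\{\rho:\ |b_\rho|\ge b,\ |t_\rho|\le T\}\ll T^{1-c_0b}\log T.
\end{equation}
This is due to Selberg \cite{Selberg} for $\zeta$ and to Fujii \cite{Fujii} for Dirichlet $L$-functions. For $\mathrm{GL}_2$ it is \cite[Theorem~1.1]{BLTZ}, which extends work of Luo \cite{Luo}.

Only finitely many $L$ occur in \eqref{F}, and we use one $c_0$ for all of them. Put
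$$\ell=\log T,\qquad\theta=c_0/4,\qquad x=T^\theta,\qquad
S_L(s)=\sum_{n\le x^2}\frac{\lambda_L(n)}{n^s}\min\Bigl(1,\frac{\log(x^2/n)}{\log x}\Bigr).$$
We shall repeatedly use the mean value estimate
\begin{equation}\label{MV}
\int_0^{3T}\Bigl|\sum_{n\le T}a_nn^{-it}\Bigr|^2dt\ll T\sum_{n\le T}|a_n|^2.
\end{equation}

\begin{theorem}\label{Typical}
Fix $L\in\A$, $A\ge2$ and $0<\eta\le1$, and then fix any sufficiently small $c_1>0$. Let $K$ be large, let $T$ be large in terms of $K$, and put
$$y_0=K/\ell,\qquad M=e^{c_1K},\qquad H=M/\ell.$$
For all $t\in[T,2T]$ outside a set of measure $O(T/M)$, the following hold at all points $s=\frac12+y+i\tau$ with $|\tau-t|\le2H$.
\begin{itemize}
\item[(a)] If $y\ge y_0$, then $L(s)\ne0$ and $\log L(s)=S_L(s)+O(1)$.
\item[(b)] If $0\le y\le y_0$, then $|L(s)|\le e^{2K}|L(\frac12+y_0+i\tau)|$.
\item[(c)] If $y_0\le y\le Ay_0$, then $|L'(s)/L(s)|\le\eta\ell/\sqrt K$.
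\end{itemize}
The implied constants are independent of $K$ and $T$.
\end{theorem}

\begin{proof}
We take $c_1\le\theta/4$. The zeros are controlled by the single function
$$Z(t)=\sum_\rho\frac{x^{2|b_\rho|}}{1+(t_\rho-t)^2/H^2}.$$
By \eqref{Density} and partial summation, $\sum_{|t_\rho|\le3T}x^{2|b_\rho|}\ll T\ell$. For $t\in[T,2T]$, the remaining zeros contribute $O(xH^2\ell/T)$ to $Z(t)$. Therefore $\int_T^{2T}Z(t)\,dt\ll HT\ell=MT$. After discarding a set of measure $O(T/M)$, we may assume that $Z(t)\le M^2$. Then
\begin{equation}\label{ZBound}
Z(\tau)\le9M^2\qquad(|\tau-t|\le2H).
\end{equation}

Fix such a $\tau$ and set $d_\rho=\max(y_0,|t_\rho-\tau|)$. Since $\ell d_\rho\ge K$ is large, keeping one term of \eqref{ZBound} gives
$$e^{2\theta\ell|b_\rho|}\le9M^2(1+\ell^2d_\rho^2)\le e^{\theta\ell d_\rho}.$$
Hence every zero satisfies
\begin{equation}\label{Cone}
|b_\rho|\le d_\rho/2.
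\end{equation}

\smallskip\noindent\emph{Proof of (a).}
Let $y\ge y_0$. By \eqref{Cone} we have $|s-\rho|\ge d_\rho/2$. In particular $L(s)\ne0$, and
$$|s-\rho|^{-2}\ll\frac{\ell^2}{1+(t_\rho-\tau)^2/H^2}.$$
We use Selberg's explicit formula (compare \cite[\S14.20]{Titch}), obtained by shifting to the left the integral of $\frac{L'}L(s+w)(x^{2w}-x^w)w^{-2}$. It reads
$$\frac{L'}L(s)=S_L'(s)+\frac1{\log x}\sum_\rho\frac{x^{\rho-s}-x^{2(\rho-s)}}{(\rho-s)^2}+O(x^{1-y}T^{-2}),$$
where the error accounts for the trivial zeros and a possible pole. Each numerator is at most $2x^{2|b_\rho|-y}$ in modulus. So \eqref{ZBound} gives
\begin{equation}\label{LogDer}
\frac{L'}L(s)=S_L'(s)+O(M^2\ell x^{-y}).
\end{equation}
Since $M^2x^{-y_0}\le e^{-\theta K/2}$, integrating from $y$ to $\infty$ proves (a).

\smallskip\noindent\emph{Proof of (b).}
Let $\xi_L$ be the entire completion of $L$, and put $s_0=\frac12+i\tau$. The function $\xi_L(s_0+w)\xi_L(s_0-w)$ is even and of order one, and its modulus for real $w$ is $|\xi_L(s_0+w)|^2$. Hadamard's theorem, applied in the variable $w^2$, gives
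$$\Bigl|\frac{\xi_L(s_0+y)}{\xi_L(s_0+y_0)}\Bigr|^2=\prod_\rho\Bigl|\frac{(\rho-s_0)^2-y^2}{(\rho-s_0)^2-y_0^2}\Bigr|.$$
By \eqref{Cone}, the real part of $(\rho-s_0)^2$ is $b_\rho^2-(t_\rho-\tau)^2\le y_0^2/4$. Thus every factor is at most $1$ when $0\le y\le y_0$. As $L$ has degree at most two, Stirling's formula shows that $|\xi_L/L|$ grows by a factor at most $e^{K+o(1)}$ from $s_0+y$ to $s_0+y_0$. This proves (b).

\smallskip\noindent\emph{Proof of (c).}
By \eqref{LogDer} it suffices to bound $S_L'$. Cubes and higher powers of primes contribute $O(1)$, because $3(\frac12-\frac7{64})>1$. Squares contribute $O(1/y_0)=O(\ell/K)$, by \eqref{RS} and the inequality $|\alpha_p^2+\beta_p^2|\le|\lambda_L(p)|^2+2$. Both are acceptable for large $K$.

We split the primes into ranges and use a different moment on each, as in the moment bounds of Soundararajan and Harper (see \cite{Harper}). Let $W_0$ be the part of $S_L'$ over primes with $y_0\log p\le2$. For $j\ge1$, let $W_j$ be the part with $2^j<y_0\log p\le2^{j+1}$. Only $O(\log K)$ of these sums are non-empty. Set
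$$u_j=2^{-j-2}\frac{\eta\ell}{\sqrt K}=2^{-j-2}\frac{\eta\sqrt K}{y_0}.$$
It is enough to have $|W_j|\le u_j$ for every $j$ throughout the rectangle $y_0\le y\le Ay_0$, $|\tau-t|\le2H$.

For $y\ge y_0/2$, regard $W_j(\frac12+y+i\tau)$ as a Dirichlet polynomial in $\tau$. By \eqref{RS}, the sum of the squared moduli of its coefficients is at most
$$v_j=C_L\,y_0^{-2}\,2^j\exp(-2^{j-1}),$$
where $C_L$ depends only on $L$. Let $q_j=\lceil\omega K2^{-j}\rceil$, with $0<\omega\le\frac14$ to be chosen. The polynomial $W_j^{q_j}$ has length at most $x^2$ if $q_j=1$, and at most $T^{4\omega}$ otherwise. Unique factorization and \eqref{MV} give
$$\int_0^{3T}|W_j(\half+y+i\tau)|^{2q_j}\,d\tau\ll T\,q_j!\,v_j^{q_j}.$$
For large $K$ we have $q_j\le2\omega K$. If $\omega$ is small in terms of $\eta$ and $L$, then for every $j\ge0$
$$\frac{q_jv_j}{u_j^2}\le32\,C_L\,\omega\,\eta^{-2}\,8^j\exp(-2^{j-1})\le\exp(-2^{j-2}).$$

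At each point of the rectangle, $|W_j|^{2q_j}$ is at most its mean over the disc of radius $y_0/2$. These discs lie in a rectangle of area $O(y_0H)$. Integrating over $t$ and applying Markov's inequality, we find that the set of $t$ for which $|W_j|$ exceeds $u_j$ somewhere in the original rectangle has measure
$$\ll T\,\frac H{y_0}\exp(-2^{j-2}q_j)\le TMe^{-\omega K/4}.$$
If $c_1\le\omega/10$, the sum over $j$ is $O(T/M)$. This proves (c).
\end{proof}

We also need to know that distinct Euler products rarely have comparable size. The following is the Dirichlet polynomial form of Selberg's central limit theorem (compare \cite{BH}).

\begin{lemma}\label{Separate}
Let $S=\sum_Le_LS_L$ be a fixed finite combination with integer coefficients, not all zero, and let $0\le y\ll1/\ell$. Then $|\Re S(\frac12+y+it)|\ge(\log\log T)^{1/4}$ for all $t\in[T,2T]$ outside a set of measure $o(T)$.
\end{lemma}

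\begin{proof}
Put $X=T^{1/\log\log T}$. By \eqref{Orth}, \eqref{MV} and the bound $p^{7/64}$, the higher prime powers and the primes above $X$ together have mean square $O(\log\log\log T)$.

Consider the real part of the sum over $p\le X$. Each fixed moment agrees, up to $O(X^{O(1)}/T)$, with the moment obtained by replacing the $p^{-it}$ by independent uniform points of the unit circle. The resulting summands are centered and uniformly bounded. By \eqref{Orth}, their total variance is asymptotic to $\frac12\sum_Le_L^2\log\log T$, so the normalized moments tend to Gaussian moments. Thus $\Re S/\sqrt{\log\log T}$ has a non-degenerate Gaussian limit, and the lemma follows.
\end{proof}

\section{Proof of Theorems~\ref{Epstein} and \ref{Ring}}\label{S5}

\subsection{Proof of Theorem~\ref{Ring}}
We may assume that $k$ is large. It stays fixed as $T\to\infty$. Terms $o(\cdot)$ may depend on $k$, but implied constants do so only where indicated.

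Let $n\ge1$ be an upper bound for the number of factors in each $E_j$, and let $\e>0$ be a small absolute constant. Set
$$a=\frac{D\ell}2,\qquad r=\frac ka,\qquad\delta=\min\Bigl(\frac1D,\frac1{16n}\Bigr),\qquad K=\delta k.$$
Apply Theorem~\ref{Typical}, with a common $c_1$, to each $L$ occurring in \eqref{F}. We take $A=2/(D\delta)$, so that $Ay_0=r$ and $y_0\le r/2$. We take $\eta$ so small that $n\eta\ell/\sqrt K\le\e a/\sqrt k$. Neither choice depends on $k$, and $r\le H$ for large $k$.

Write $s_t=\frac12+r+it$. Call $t\in[T,2T-H]$ \emph{good} if the conclusions of Theorem~\ref{Typical} hold for all these $L$, and if
\begin{equation}\label{Good}
\Bigl|\log\Bigl|\frac{E_i(s_t)}{E_j(s_t)}\Bigr|\Bigr|\ge\half(\log\log T)^{1/4}\quad(i\ne j),\qquad|P_j(\half+it)|\ge\frac1{\log\log T}\quad(\text{all }j).
\end{equation}
By (a) and Lemma~\ref{Separate}, the first condition removes only a further set of measure $o(T)$. So does the second, by the Kronecker--Weyl theorem, since a non-zero polynomial on a torus vanishes on a null set. Hence the good $t$ have measure $T(1-O(1/M)-o(1))$.

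\smallskip\noindent\emph{One term dominates.}
Fix a good $t$, and let
$$\mathcal B=\{\half+y+i\tau:\ y_0\le y\le r,\ |\tau-t|\le2H\}.$$
On $\mathcal B$, (c) gives $|E_j'/E_j|\le\e a/\sqrt k$, so each $\log|E_j|$ varies by $O_k(1)$. Within distance $O_k(1/\ell)$ of $\frac12+it$ we have $P_j=(1+o(1))P_j(\frac12+it)$ and $P_j'/P_j=o(\ell)$. Choose $j$ to maximize $|E_j(s_t)|$. By \eqref{Good}, uniformly on $\mathcal B$,
\begin{equation}\label{Dom}
P_iE_i=o(|P_jE_j|)\quad(i\ne j),\qquad F=(1+o(1))P_jE_j.
\end{equation}
Writing $F'/F=\sum_i(P_iE_i/F)(P_i'/P_i+E_i'/E_i)$, we obtain
\begin{equation}\label{FDer}
|F'/F|\le2\e a/\sqrt k\qquad\text{on }\mathcal B.
\end{equation}
Since $2nK\le k/8$, applying (b) to each term of \eqref{F} and then using \eqref{Dom} gives
\begin{equation}\label{FLeft}
|F(\half+y+i\tau)|\le3e^{k/8}|F(\half+y_0+i\tau)|\qquad(0\le y\le y_0,\ |\tau-t|\le2H).
\end{equation}

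\smallskip\noindent\emph{The cosine model.}
Let $s=\frac12+i\tau$ with $t\le\tau\le t+H$. Define $\kappa(w)=1$ if $\La_k=\La^{(k)}$, and otherwise
$$\kappa(w)=\Bigl(1+\frac w{i\tau}\Bigr)\Bigl(1+\frac w{2i\tau}\Bigr)^{-k-1}.$$
Put $f(w)=\La(s+w/a)\,\kappa(w/a)$. This function is real on the imaginary axis, and $f^{(k)}(0)=a^{-k}\La_k(s)$. In the second case, this identity is Cauchy's formula for $h^{(k)}(-\tau^2)$ after the substitution $X=(i\tau+w/a)^2$.

The right half of the disc of radius $r$ about $s$ lies in the region covered by \eqref{FDer} and \eqref{FLeft}. There $G'/G=a+O(1)$, while $\kappa=1+o(1)$ and $\kappa'=o(1)$. If $w=ke^{i\vartheta}$ with $|\vartheta|\le\pi/3$, then $s+w/a\in\mathcal B$. So \eqref{FDer} gives \eqref{H1} with $3\e$ in place of $\eta$.

If $\pi/3\le|\vartheta|\le\pi/2$, then $|G(s+w/a)|\le e^{-k/2+o(1)}|G(s+r)|$. Use \eqref{FLeft}, if necessary, to move from $s+w/a$ into $\mathcal B$. Then integrate \eqref{FDer} along a segment of length at most $2r$ ending at $s+r$. This gives
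$$|f(w)|\le4\exp\bigl(-k/2+k/8+4\e\sqrt k\bigr)|f(k)|,$$
which implies \eqref{H2} for large $k$.

Let $\phi(\tau)=\arg\La(\frac12+r+i\tau)+k\pi/2$, chosen continuously on $[t,t+H]$. If $\e$ is small and $k$ is large, Theorem~\ref{General} yields
\begin{equation}\label{Cos}
\biggl|\frac{i^k\La_k(\frac12+i\tau)}{2(a/e)^k\,|\La(\frac12+r+i\tau)|}-\cos\phi(\tau)\biggr|\le\frac12\qquad(t\le\tau\le t+H).
\end{equation}

\smallskip\noindent\emph{Counting sign changes.}
Let $V(t)$ be the number of sign changes of the real function $i^k\La_k(\frac12+i\tau)$ in $(t,t+H)$. By \eqref{Cos}, its sign is $(-1)^q$ wherever $\phi=q\pi$ with $q\in\mathbb Z$. Therefore, for good $t$,
$$V(t)\ge\frac{\phi(t+H)-\phi(t)}\pi-2.$$
The factor $G$ contributes $aH+o(1)=DM/2+o(1)$ to the increment of $\phi$. By \eqref{Dom} and (a), the factor $F$ contributes
$$O\Bigl(1+\sum_L|S_L(s_t+iH)-S_L(s_t)|\Bigr).$$
Since $|p^{-iH}-1|^2\le2H\log p$, the estimates \eqref{MV} and \eqref{RS} give
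$$\frac1T\int_T^{2T}|S_L(s_t+iH)-S_L(s_t)|^2\,dt\ll1+H\sum_p\frac{|\lambda_L(p)|^2\log p}{p^{1+2r}}\ll1+\frac Hr\ll M.$$
Integrating over the good $t$ and using Cauchy--Schwarz, we conclude that
$$\int_T^{2T-H}V(t)\,dt\ge\frac{DM}{2\pi}\,T\bigl(1-O(M^{-1/2})-o(1)\bigr).$$

Each sign change is counted by a set of $t$ of measure at most $H=M/\ell$. So the number of sign changes in $(T,2T)$ is at least
$$\frac D{2\pi}T\log T\,\bigl(1-O(M^{-1/2})-o(1)\bigr).$$
Sum over dyadic intervals and compare with \eqref{Count}. The number $N'$ of distinct zeros on the critical line up to height $T$ satisfies $N'\ge(1-O(M^{-1/2})-o(1))N_k(T)$. Finally, $N_k^*(T)\ge2N'-N_k(T)$. Since $M=e^{c_1\delta k}$, this proves \eqref{Main} with $c=c_1\delta/2$. \qed

\subsection{Proof of Theorem~\ref{Epstein} and the corollary}
The theta series of $Q$ is a modular form of weight one on $\Gamma_1(\Delta)$. Decomposing it into Eisenstein series and translates $f(qz)$ of newforms puts its Dirichlet series in the form \eqref{F}. Epstein's functional equation $\La(s)=\La(1-s)$ shows that this series is admissible of degree two. Theorem~\ref{Epstein} is therefore a case of Theorem~\ref{Ring}.

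For the corollary, take the second choice of $\La_n$. Apart from finitely many, the zeros of $h^{(n)}$ are the numbers $(s-\frac12)^2$, where $\La_n(s)=0$ and $\Im s>0$. These $s$ lie in a vertical strip. By \eqref{Count}, ordering them by $|s-\frac12|$ instead of by height does not change limiting proportions. By \eqref{JLimit} and Hurwitz's theorem, a small disc about a simple real zero of $h^{(n)}$ contains exactly one zero of $J^{d,n}(X/d)$ for large $d$. That zero is real, because the polynomial is real. The corollary now follows from Theorem~\ref{Ring}. \qed

\section{Examples}\label{S6}

Let $\chi$ be the character modulo $5$ with $\chi(2)=i$, and put $u=(\sqrt{10-2\sqrt5}-2)/(\sqrt5-1)$. The Davenport--Heilbronn function
$$F(s)=\frac{1-iu}2L(s,\chi)+\frac{1+iu}2L(s,\bar\chi)$$
is admissible with $G(s)=(5/\pi)^{s/2}\Gamma(\frac{s+1}2)$, and it satisfies \eqref{Taylor}. Every derivative of its completion violates RH, by Theorem~\ref{Converse}. By Theorem~\ref{Ring}, the proportion of violations decays exponentially with the order of the derivative.

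The table lists further admissible functions. In the third row, $f_1$ and $f_2$ are the normalized cuspidal eigenforms of weight $24$ and level one, and $q\ge1$.

\medskip
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
$F(s)$&Degree&Theorem~\ref{Converse} applies\\ \hline
$\sum_{(u,v)\ne(0,0)}(u^2+5v^2)^{-s}$&$2$&yes\\
$L(s,f)$, $f$ a real level one cusp form, not an eigenform&$2$&yes\\
$L(s,f_1)^q+L(s,f_2)^q$&$2q$&yes\\
$\zeta_E(s)$, $E$ an abelian or cubic number field&$[E:\mathbb Q]$&no\\ \hline
\end{tabular}
\end{center}
\medskip

\noindent The bound \eqref{Main} holds in every row. RH is expected in the last row and false in the others.

\end{document}
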